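\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Intersection patterns below the Helly number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a family of $n$ sets in $\R^d$, and let $f_i$ count its intersecting $(i+1)$-tuples. Helly-type theorems concern $f_i$ for $i\geq d$. We study $f_{d-1}$. A \emph{$t$-grid} consists of $d$ disjoint subfamilies of size $t$ all of whose transversals intersect. We prove that if the sets are convex and a positive fraction of the $d$-tuples intersect, then $\A$ contains a grid of size linear in $n$. If $f_d=0$ and there is no $t$-grid, then $f_{d-1}\leq c\,t f_{d-2}$ for convex sets, and $f_{d-1}\leq c'(f_{d-2}+\dots+f_0)$ for open sets whose intersections have bounded Betti numbers. For compact semialgebraic sets of bounded complexity, the absence of a $t$-grid alone gives the optimal bound $f_{d-1}=O(tn^{d-1})$. These results extend planar theorems of Fox, Pach and T\'oth to all dimensions and improve a theorem of Mustafa and Pach on simplices. They all fail for $d$-tuples of sets in $\R^{d+1}$.
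\end{abstract}

\section{Introduction}

Let $\A=\{A_1,\ldots,A_n\}$ be a family of sets. For $\sigma\subseteq[n]$ we write $A_\sigma=\bigcap_{i\in\sigma}A_i$. The nerve $N(\A)$ is the simplicial complex whose faces are the sets $\sigma$ with $A_\sigma\neq\emptyset$, and $f_k(\A)$ is its number of faces with $k+1$ elements.

For convex sets in $\R^d$, the numbers $f_k(\A)$ with $k\geq d$ are well understood. The fractional Helly theorem of Katchalski and Liu \cite{KL} says that if a positive fraction of the $(d+1)$-tuples intersect, then some point lies in a positive fraction of the sets. The upper bound theorem of Kalai \cite{Kal} and Eckhoff \cite{Eck} gives the sharp form of this statement. Much work has gone into replacing convexity by topological conditions, see \cite{BK,GHP,PP}. Our starting point is a local inequality of this kind, due to Kalai and Pat\'akov\'a \cite{KP}: for $k\geq2$ and planar sets whose nonempty $k$-wise and $(k+1)$-wise intersections are open and path-connected,
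\[
 f_{k+1}(\A)=0\quad\Rightarrow\quad f_k(\A)\leq c(k)f_{k-1}(\A).
\]

All these results deal with at least $d+1$ sets at a time. Tuples of fewer than $d$ sets can imitate an arbitrary graph (Theorem~\ref{t:construction}). This leaves the $d$-tuples. Many of them may intersect although no point lies in $d+1$ sets, as $d$ families of parallel hyperplanes show. Let us call $d$ pairwise disjoint $t$-element sets $V_1,\ldots,V_d\subseteq[n]$ a \emph{$t$-grid} if
\[
 A_{v_1}\cap\dots\cap A_{v_d}\neq\emptyset\qquad\text{for all } v_1\in V_1,\ldots,v_d\in V_d.
\]
The question is whether grids are the only reason for having many intersecting $d$-tuples. In the plane, following work of Pach and Sharir \cite{PS}, the answer is known to be positive.

\begin{theorem}[Fox and Pach \cite{FP08}; Fox, Pach and T\'oth \cite{FPT}]\label{t:plane}
Let $\A$ be a family of $n$ convex sets in $\R^2$. If $\A$ has no $t$-grid, then $f_1(\A)\leq c(t)n$. If $f_1(\A)\geq\alpha\binom n2$ with $\alpha>0$, then $\A$ has a $\lfloor\beta n\rfloor$-grid, where $\beta=\beta(\alpha)>0$.
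\end{theorem}

The first assertion holds even for arbitrary curves \cite{FP10}. The proofs use separator theorems and partial orders, and they are specific to the plane. In higher dimensions, the closest result is due to Mustafa and Pach \cite{MP}. Using cuttings, they showed that $n$ simplices of dimension $d-1$ in $\R^d$ without a $t$-grid have $O(n^{d-1+\varepsilon})$ intersecting $d$-tuples for every $\varepsilon>0$. Boxes and pseudo-discs are treated in \cite{CKS}. For general convex sets and $d\geq3$, we know of no earlier bound better than the one of Erd\H{o}s \cite{Erd}, $O(n^{d-1/t^{d-1}})$, which holds for all $d$-uniform hypergraphs.

In this paper we treat all dimensions. In particular, we show that an inequality of the Kalai--Pat\'akov\'a type holds one step below the Helly range, once grids are excluded.

\section{New results}\label{s:results}

Throughout, $d\geq2$. Homology has coefficients in $\Z_2$, and $\beta_i$ denotes the unreduced Betti number. Our first result is an analogue of the fractional Helly theorem for $d$-tuples.

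\begin{theorem}\label{t:dense}
For every $\alpha>0$ there is $\beta=\beta(\alpha,d)>0$ such that every family $\A$ of $n$ convex sets in $\R^d$ with $f_{d-1}(\A)\geq\alpha\binom nd$ has a $\lfloor\beta n\rfloor$-grid.
\end{theorem}

The second result covers sparse families, and it needs no convexity.

\begin{theorem}\label{t:top}
Let $b,t\geq1$ be integers. Let $\A$ be a finite family of open sets in $\R^d$ such that
\begin{enumerate}[label=(\roman{*})]
 \item $f_d(\A)=0$,
 \item $\beta_i(A_\sigma)\leq b$ for all $i$ and all $\sigma\neq\emptyset$,
 \item $\A$ has no $t$-grid.
\end{enumerate}
Then $f_{d-1}(\A)\leq c\,\bigl(f_{d-2}(\A)+\dots+f_0(\A)\bigr)$, where $c$ depends only on $b$, $d$ and $t$.
\end{theorem}

For convex and for semialgebraic sets we also control the dependence on $t$.

\begin{theorem}\label{t:bounds}
Let $\A$ be a family of $n$ sets in $\R^d$ with no $t$-grid.
\begin{enumerate}[label=(\roman{*})]
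 \item If the sets are convex and $f_d(\A)=0$, then $f_{d-1}(\A)\leq c\,t\,f_{d-2}(\A)$.
 \item If the sets are compact and semialgebraic of description complexity at most $s$, then $f_{d-1}(\A)\leq c\,t\,n^{d-1}$.
 \item If the sets are convex, then $f_{d-1}(\A)\leq c\,t^{1+1/d}n^{d-1/d}$.
\end{enumerate}
The constant $c$ depends only on $d$, and in (ii) also on $s$.
\end{theorem}

Part (ii) removes the $\varepsilon$ from the theorem of Mustafa and Pach, and extends it from simplices to, for instance, balls, boxes and pieces of algebraic surfaces. In part (iii) the exponent of $n$ is independent of $t$. Two simple constructions complement these bounds.

\begin{theorem}\label{t:construction}
Let $m\geq t\geq2$.
\begin{enumerate}[label=(\roman{*})]
 \item There is a family $\A$ of at most $dm$ hyperplanes in $\R^d$ with $f_d(\A)=0$ and no $t$-grid, for which $f_{d-1}(\A)=(t-1)m^{d-1}\geq\frac{t-1}{d}f_{d-2}(\A)$.
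 \item For every graph $G$ with $m$ vertices there is a family $\A$ of $(d-1)m$ convex sets in $\R^{d+1}$ with $f_d(\A)=0$ and $f_{d-1}(\A)=|E(G)|m^{d-2}$, which has no $t$-grid (with $d$ parts) unless $G$ contains $K_{t,t}$.
\end{enumerate}
\end{theorem}

\heading{Discussion on the sharpness of the bounds.}
By Theorem~\ref{t:construction}(i), the first two bounds in Theorem~\ref{t:bounds} are tight up to the constant. The dimension cannot be increased either. Taking for $G$ a random graph, or a $K_{t,t}$-free graph with superlinearly many edges, we see that Theorems~\ref{t:dense} and~\ref{t:top} fail for $d$-tuples in $\R^{d+1}$.

One gap remains. We expect the bound $O(tn^{d-1})$ to hold for all convex sets, but without the assumption $f_d(\A)=0$ we prove only Theorem~\ref{t:bounds}(iii). The proof of Theorem~\ref{t:dense} uses Ramsey's theorem, and we do not estimate $\beta$.

\heading{The method.}
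If $f_{d-1}$ is much larger than the lower face numbers, then the complement of a random subfamily has many components. The main step is to show that a constant fraction of them contain intersections of $d$ sets that were not sampled. A typical such component then carries a small and dense subfamily. The sampling is in the spirit of Clarkson and Shor \cite{CS} and of \cite{MP}, and the induction on the size of faces resembles the analysis of a single cell by Aronov and Sharir \cite{AS}. We use cycles in the nerve in place of cell decompositions, so the boundaries of the sets may be arbitrarily complicated.

\heading{Organization of the paper:}
Section~\ref{s:top} finds the dense subfamily and proves Theorem~\ref{t:top}. Theorems~\ref{t:dense}, \ref{t:bounds} and~\ref{t:construction} are proved in Sections~\ref{s:dense}, \ref{s:bounds} and~\ref{s:construction}, respectively.

\section{Dense subfamilies}\label{s:top}

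In this section $\A$ is a family of open sets in $\R^d$ such that $f_d(\A)=0$ and every $d$-wise intersection has at most $b$ components. Let $N$ be its nerve. Faces with $d$ elements are called \emph{top faces}, and $F=f_{d-1}(\A)$ is their number. For $1\leq j\leq d-1$ put
\[
 e_j=\sum_{|\sigma|=j}\bigl(\beta_{d-j-1}(A_\sigma)+\beta_{d-j}(A_\sigma)\bigr).
\]
For convex sets, $e_{d-1}=f_{d-2}(\A)$ and all other $e_j$ vanish. We consider numbers $k$ that satisfy
\begin{equation}\label{e:hyp}
 F\geq 2\Bigl(k^d+\sum_{j=1}^{d-1}k^{d-j}e_j\Bigr).
\end{equation}

\begin{prop}\label{p:spot}
There is a constant $C=C(b,d)$ such that if $k\geq C$ satisfies \eqref{e:hyp}, then some subfamily of at most $Ck$ sets has at least $k^d/C$ intersecting $d$-tuples.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:top}]
By the theorem of Erd\H{o}s \cite{Erd}, we can fix $k=k(b,d,t)\geq C$ so that any subfamily as in Proposition~\ref{p:spot} has a $t$-grid. Hence \eqref{e:hyp} fails for this $k$. Since $e_j\leq2bf_{j-1}(\A)$, and $f_0(\A)\geq1$ whenever $F>0$, the bound follows.
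\end{proof}

The rest of the section proves Proposition~\ref{p:spot}. We assume that all $e_j$ are finite, as otherwise \eqref{e:hyp} cannot hold.

\heading{Holes.}
We regard $\R^d$ as a subset of $S^d$ and set $A_\emptyset=S^d$. For $W\subseteq[n]$ let
\[
 Z_W=S^d\setminus\bigcup_{v\in W}A_v .
\]
The connected components of the compact set $Z_W$ are the \emph{holes} of $W$. If $W'\subseteq W$, every hole of $W$ lies in a hole of $W'$. For $\tau\subseteq W$ put
\[
 \mu(\tau,W)=\sum_{\tau\subseteq\sigma\subseteq W}\beta_{d-|\sigma|}(A_\sigma).
\]
We say that $\tau$ is a \emph{face of a chain} $z$ if $\tau$ is contained in a simplex with nonzero coefficient in $z$. Thus $\emptyset$ is a face of $z$ exactly when $z\neq0$.

\begin{lemma}\label{l:holes}
Every $W\subseteq[n]$ has at most $\mu(\emptyset,W)$ holes. To each hole $H$ of $W$ one can assign a $(d-1)$-cycle $z_H$ of the induced subcomplex $N[W]$ so that the following holds.
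\begin{enumerate}[label=(\roman{*})]
 \item If $W'\subseteq W$ and $H'$ is a hole of $W'$, then $z_{H'}$ is the sum of the cycles $z_H$ over the holes $H\subseteq H'$ of $W$.
 \item The cycles $z_H$ of the holes of $W$ span a space of dimension at least
 \[
  f_{d-1}(N[W])-\sum_{\sigma\subseteq W,\ 0<|\sigma|<d}\beta_{d-1-|\sigma|}(A_\sigma).
 \]
 \item Let $\tau\subseteq W$. At most $\mu(\tau,W)$ holes of $W\setminus\tau$ contain a hole $H$ of $W$ such that $\tau$ is a face of $z_H$. Each of them meets $A_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an open set $X\subseteq S^d$ consider the Mayer--Vietoris complex
\[
 T(X,W)=\bigoplus_{\rho\subseteq W}C_*(X\cap A_\rho).
\]
A singular $q$-chain in the summand $\rho$ has degree $q+|\rho|$. The differential is the sum of the singular boundary and of the inclusions into the summands $\rho\setminus\{v\}$, $v\in\rho$. By the generalized Mayer--Vietoris principle \cite[\S15]{BT},
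\[
 H_j(T(X,W))\cong H_j(X,X\setminus Z_W),
\]
naturally in $X$ and $W$. Filtering by $|\rho|$ gives
\begin{equation}\label{e:mv}
 \dim H_j(T(X,W))\leq\sum_{\rho\subseteq W}\beta_{j-|\rho|}(X\cap A_\rho).
\end{equation}

The group $H_d(S^d,S^d\setminus Z_W)$ is the space of locally constant functions $Z_W\to\Z_2$ \cite[VI.7]{Bre}. By \eqref{e:mv} its dimension is at most $\mu(\emptyset,W)$. So there are at most that many holes, and their indicator functions $[H]$ form a basis.

Let $z$ be the chain map from $T(S^d,W)$ to the augmented chain complex of $N[W]$ that sends each point of the summand $\rho$ to the simplex $\rho$, and all chains of positive dimension to zero. Since $f_d(\A)=0$, there are no boundaries in dimension $d-1$. Hence $z_H=z([H])$ is a well-defined cycle. Passing from $W'$ to $W$ restricts functions from $Z_{W'}$ to $Z_W$, which gives (i).

For (ii), let $T'$ be the subcomplex of $T=T(S^d,W)$ formed by the summands with $|\rho|<d$. We have an exact sequence
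\[
 H_d(T)\longrightarrow\bigoplus_{\sigma\subseteq W,\ |\sigma|=d}H_0(A_\sigma)\longrightarrow H_{d-1}(T').
\]
The map $z$ factors through the middle term, which maps onto the space of all $(d-1)$-chains of $N[W]$. So the image of $z$ has codimension at most $\dim H_{d-1}(T')$. Filtering $T'$ as in \eqref{e:mv} and using $\beta_{d-1}(S^d)=0$, we obtain (ii).

For (iii), the projection to the summands $\rho\supseteq\tau$ is a chain map
\[
 \pi\colon T(X,W)\to T(X\cap A_\tau,W\setminus\tau)
\]
of degree $-|\tau|$, natural in $X$. The class $\pi[H]$ determines the coefficients of $z_H$ at the top faces containing $\tau$. In particular, $\pi[H]\neq0$ if $\tau$ is a face of $z_H$. By excision, the group containing $\pi[H]$ splits as
\begin{equation}\label{e:split}
 H_{d-|\tau|}(A_\tau,A_\tau\setminus Z_{W\setminus\tau})\cong\bigoplus_\Omega H_{d-|\tau|}(A_\tau,A_\tau\setminus\Omega),
\end{equation}
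where $\Omega$ ranges over the holes of $W\setminus\tau$. Suppose that $H\subseteq\Omega$, and let $X$ be the complement in $S^d$ of the other holes of $W\setminus\tau$. Then $[H]$ comes from $H_d(T(X,W))$, so $\pi[H]$ lies in the summand of $\Omega$. Thus every hole counted in (iii) has a nonzero summand in \eqref{e:split}. Such a hole meets $A_\tau$, and by \eqref{e:mv} there are at most $\mu(\tau,W)$ of them.
\end{proof}

\heading{Sampling.}
Choose independent uniform labels $u_v\in[0,1]$, $v\in[n]$, and put $W(q)=\{v\colon u_v\leq q\}$. Let $k$ satisfy \eqref{e:hyp}, and set $M=F/k^d$. For $1\leq K\leq k$, condition \eqref{e:hyp} gives
\begin{equation}\label{e:mu}
 \E\,\mu(\emptyset,W(K/k))\leq1+\sum_{j=1}^{d-1}(K/k)^je_j+b(K/k)^dF\leq(b+1)K^dM .
\end{equation}
The next lemma is the core of the paper.

\begin{lemma}\label{l:inside}
There is a constant $K=K(b,d)$ with the following property. If $k\geq K$ satisfies \eqref{e:hyp}, then the expected number of holes of $W(1/k)$ that meet $A_\sigma$ for some top face $\sigma\subseteq W(K/k)\setminus W(1/k)$ is at least $2^{-d-1}M$.
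\end{lemma}

\begin{proof}
Put $B=2^d(b+1)$, $K_0=1$ and $K_{i+1}=2^{i+2}BK_i^i$, and let $K=K_d$. Write $W_i=W(K_i/k)$, so that $W_0\subseteq W_1\subseteq\dots\subseteq W_d$.

Let $\Omega$ be a hole of $W_0$. A set $\tau\subseteq W_l\setminus W_0$ is \emph{active in $\Omega$ at stage $l$} if it is a face of $z_H$ for some hole $H\subseteq\Omega$ of $W_l$. By Lemma~\ref{l:holes}(i), an active set stays active at all later stages. Let $a_i$ be the expected number of holes of $W_0$ in which some $i$-element set is active at stage $i$. We show by induction that
\[
 a_i\geq2^{-i-1}M\qquad\text{for } 0\leq i\leq d.
\]
This suffices. Indeed, if a top face $\sigma$ is active in $\Omega$ at stage $d$, then by Lemma~\ref{l:holes}(iii) the set $A_\sigma$ meets a hole of $W_d\setminus\sigma$ contained in $\Omega$.

For $i=0$ we count the holes $\Omega$ with $z_\Omega\neq0$. Lemma~\ref{l:holes}(ii) and \eqref{e:hyp} give $a_0\geq M-\sum_jk^{-j}e_j\geq M/2$.

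Let $0\leq i<d$, and abbreviate $W=W_{i+1}$ and $L=K_{i+1}$. Call a hole of $W_0$ \emph{stuck} if no $(i+1)$-element set is active in it at stage $i+1$. Let $Y$ be the number of pairs $(\tau,\Omega)$ such that $\Omega$ is stuck, $|\tau|=i$, and $\tau$ is active in $\Omega$ at stage $i+1$. Given $W_0$ and $W$, each element of $W\setminus W_0$ belongs to $W_i$ independently with probability $(K_i-1)/(L-1)\leq K_i/L$. A stuck hole contributes to $a_i$ only if $\tau\subseteq W_i$ for one of its pairs. Therefore
\begin{equation}\label{e:rec}
 a_i\leq a_{i+1}+(K_i/L)^i\,\E Y .
\end{equation}

To bound $\E Y$, we first reveal $W$ alone. A \emph{candidate} is a pair $(\tau,\Omega')$ in which $\tau\subseteq W$ has $i$ elements and $\Omega'$ is a hole of $W\setminus\tau$ that contains a hole $H$ of $W$ with $\tau$ a face of $z_H$. By Lemma~\ref{l:holes}(iii) there are at most $\sum_\tau\mu(\tau,W)\leq2^d\mu(\emptyset,W)$ candidates. By \eqref{e:mu} their expected number is at most $BL^dM$.

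For each candidate we fix one such $H$, and we call the vertices of the link of $\tau$ in $z_H$ the \emph{witnesses} of the candidate. This link is a nonzero reduced cycle whose simplices have $d-i$ vertices. So there are at least $d-i+1$ witnesses. Given $W$, each of its elements lies in $W_0$ independently with probability $1/L$. Hence all witnesses of a given candidate lie in $W_0$ with probability at most $L^{-(d-i+1)}$.

Now let $(\tau,\Omega)$ be counted by $Y$. Since $W_0\subseteq W\setminus\tau$, there is a candidate $(\tau,\Omega')$ with $\Omega'\subseteq\Omega$, and different pairs give different candidates. If a witness $v$ of this candidate were outside $W_0$, then $\tau\cup\{v\}$ would be active in $\Omega$ at stage $i+1$. This is impossible as $\Omega$ is stuck. Consequently,
\[
 \E Y\leq L^{-(d-i+1)}BL^dM=BL^{i-1}M .
\]
By \eqref{e:rec}, $a_{i+1}\geq a_i-BK_i^iM/L=a_i-2^{-i-2}M$, which completes the induction.
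\end{proof}

\heading{From a hole to a dense subfamily.}
For a $d$-uniform hypergraph $\G$, let $|\G|$ be its number of edges, and let $\partial\G$ be the set of $(d-1)$-element subsets of its edges. We use a standard fact.

\begin{observation}\label{o:prune}
If $\G$ is nonempty and $|\G|\geq\lambda|\partial\G|$, then $\G$ has a subhypergraph with at least $\lambda^d/d!$ edges in which every vertex lies in at least $\lambda^{d-1}/(d-1)!$ edges.
\end{observation}

\begin{proof}
As long as some $(d-1)$-element set lies in a positive number of edges smaller than $\lambda$, delete these edges. Fewer than $\lambda|\partial\G|$ edges are deleted, so some remain. Discard the isolated vertices. In any remaining edge we can exchange the vertices one after another, each in at least $\lambda$ ways (one of which is to keep it). Exchanging $d$ or $d-1$ of them gives the two bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spot}]
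Let $K$ be as in Lemma~\ref{l:inside}, let $k\geq K$, and put $\gamma=2^{-d-1}$ and $W_0=W(1/k)$. For a hole $\Omega$ of $W_0$, let $\G_\Omega$ be the hypergraph of the top faces $\sigma$ such that $\sigma\cap W_0=\emptyset$ and $A_\sigma$ meets $\Omega$. For such $\sigma$ we have $A_\sigma\subseteq Z_{W_0}$, because $f_d(\A)=0$. So every component of $A_\sigma$ lies in a single hole, and $\sum_\Omega|\G_\Omega|\leq bF$.

We first show that many of these hypergraphs have size of order $k^d$. Put
\[
 \delta=\frac{\gamma}{4(b+1)K^d},\qquad\Delta=\frac{4b}{\gamma},
\]
and call $\Omega$ \emph{typical} if $\delta k^d\leq|\G_\Omega|\leq\Delta k^d$. At most $\gamma M/4$ holes have $|\G_\Omega|>\Delta k^d$. Given $W_0$, a hole with $|\G_\Omega|<\delta k^d$ is counted in Lemma~\ref{l:inside} with probability at most $\delta K^d$. The expected number of all holes is at most $(b+1)M$ by \eqref{e:mu}, so these holes contribute at most $\gamma M/4$ to the expectation in that lemma. Thus the expected number of typical holes is at least $\gamma M/2$, and
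\begin{equation}\label{e:edges}
 \E\sum_{\Omega\text{ typical}}|\G_\Omega|\geq\gamma\delta F/2 .
\end{equation}

Next we bound $\sum_\Omega|\partial\G_\Omega|$. Fix a face $\rho$ with $d-1$ elements. The components of the sets $A_{\rho\cup\{v\}}$, $v\notin\rho$, are pairwise disjoint open connected subsets of $A_\rho$, which we call \emph{nodes}. Join two nodes if some path in $A_\rho$, possibly constant, meets no node and connects their closures. Any two nodes in the same component of $A_\rho$ are connected in this graph. To see this, follow a path between them, leave the current node for the last time, continue until the path is about to enter another node, and repeat. Fix a spanning forest of the graph. It has at most $\beta_0(A_\rho)$ trees.

Delete the edges of the forest that have an end belonging to some $v\in W_0$. Each edge is deleted with probability at most $2/k$. If $\rho\cap W_0=\emptyset$, then the two ends of a surviving edge, together with the path joining them, form a connected subset of $Z_{W_0}$. So the number of holes $\Omega$ with $\rho\in\partial\G_\Omega$ is at most $\beta_0(A_\rho)$ plus the number of deleted edges. All the forests together have at most $dbF$ nodes. Using \eqref{e:hyp} we obtain
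\begin{equation}\label{e:ridges}
 \E\sum_\Omega|\partial\G_\Omega|\leq e_{d-1}+\frac{2dbF}{k}\leq\frac{(2db+1)F}{k}.
\end{equation}

Let $\lambda=\gamma\delta k/(8db+4)$. By \eqref{e:edges} and \eqref{e:ridges}, for some outcome there is a typical hole with $|\G_\Omega|>\lambda|\partial\G_\Omega|$. Observation~\ref{o:prune} yields a subhypergraph with at least $\lambda^d/d!$ edges. It has at most $\Delta k^d$ edges, and hence at most $d!\,\Delta k^d/\lambda^{d-1}$ vertices. Since $\lambda/k$ and $\Delta$ depend only on $b$ and $d$, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{t:dense}}\label{s:dense}

A finite family of convex sets can be made compact or open without changing its nerve. Indeed, choose a point in each nonempty intersection, replace every set by the convex hull of the chosen points in it, and if needed pass to small open neighborhoods.

We reduce Theorem~\ref{t:dense} to the following result of Fox, Gromov, Lafforgue, Naor and Pach \cite{FGLNP}, see also \cite{BH}. It is usually stated for $d$-partite hypergraphs, and the version below follows by partitioning the vertices at random.

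\begin{theorem}[\cite{FGLNP}]\label{t:semi}
For all $d,s$ and $\alpha>0$ there is $\beta>0$ such that the following holds. Suppose that a $d$-uniform hypergraph on $n$ points of $\R^s$ is defined by a semialgebraic relation of description complexity at most $s$ and has at least $\alpha\binom nd$ edges. Then it contains a complete $d$-partite hypergraph with parts of size $\lfloor\beta n\rfloor$.
\end{theorem}

\heading{Inscribed polytopes.}
Let $\A$ be a family of open convex sets, with a point $x_\eta\in A_\eta$ chosen for each nonempty face $\eta$ of the nerve. For $S\subseteq[n]$ and $v\notin S$ define
\[
 P_v(S)=\conv\bigl\{x_\eta\colon \eta\in N(\A),\ v\in\eta\subseteq S\cup\{v\}\bigr\}\subseteq A_v .
\]
This polytope has at most $2^{|S|}$ vertices and grows with $S$. Replacing $A_v$ by $P_v(S)$ does not change the nerve of the subfamily indexed by $S\cup\{v\}$. The point of the next lemma is that $d$ of these polytopes meet, although none of them was built using the other $d-1$ sets.

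\begin{lemma}\label{l:cross}
There is $s=s(d)$ with the following property. Suppose that $\A$ consists of $ds$ open convex sets in $\R^d$ that form an $s$-grid, and that $f_d(\A)=0$. Then for any choice of the points $x_\eta$ there are disjoint index sets $S$ and $\sigma$ with $|\sigma|=d$ and $\bigcap_{v\in\sigma}P_v(S)\neq\emptyset$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
We may assume that the sets are open and that $n$ is large. Let $s$ be as in Lemma~\ref{l:cross}. By the supersaturation theorem of Erd\H{o}s and Simonovits \cite{ES}, at least $\gamma\binom n{ds}$ subfamilies of size $ds$ form an $s$-grid, where $\gamma=\gamma(\alpha,d)>0$.

If half of these subfamilies contain an intersecting $(d+1)$-tuple, then a positive fraction of all $(d+1)$-tuples intersect. The fractional Helly theorem \cite{KL} then gives a point in linearly many sets, and these sets contain the required grid.

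Otherwise Lemma~\ref{l:cross} applies to at least $\frac\gamma2\binom n{ds}$ subfamilies. In each of them we may take $S$ to be the complement of $\sigma$. By averaging, there is one set $S$ of size $ds-d$ such that $\bigcap_{v\in\sigma}P_v(S)\neq\emptyset$ for a positive fraction of all $d$-tuples $\sigma$. The polytopes $P_v(S)$ have a bounded number of vertices, so their intersection is a semialgebraic condition of bounded complexity on these vertices. By Theorem~\ref{t:semi} they form a grid of linear size. As $P_v(S)\subseteq A_v$, it is also a grid of $\A$.
\end{proof}

It remains to prove Lemma~\ref{l:cross}. Suppose that there are counterexamples with arbitrarily large $s$. In each of them we order the indices so that the $d$ parts of the grid, which we call \emph{classes}, are consecutive intervals. If a top face $\sigma$ is disjoint from $W$, then $A_\sigma$ lies in a single hole of $W$. We say that $W$ \emph{separates} two such faces if these holes differ. In that case so does every superset of $W$ disjoint from the two faces.

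\heading{A homogeneous counterexample.}
The \emph{diagram} of a subfamily records its nerve, and which of its subsets separate which pairs of its top faces. There are finitely many diagrams with given class sizes. By the product Ramsey theorem \cite{GRS}, for each $m$ some counterexample has a subfamily with $m$ sets in each class, within which the diagram of a subfamily depends only on its class sizes. K\H{o}nig's lemma now yields a diagram on the index set $[d]\times\Q$, ordered lexicographically and with classes $\{c\}\times\Q$, such that
\begin{itemize}
 \item it is invariant under injections that preserve the order and the classes, and
 \item each of its finite parts is \emph{realized} by a subfamily of a counterexample.
\end{itemize}
We write a top face as an increasing tuple $(\sigma_1,\ldots,\sigma_d)$, and call the sequence of the classes of its entries its \emph{type}. A finite set $W$ cuts the classes into open intervals, the \emph{gaps} of $W$.

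\begin{observation}\label{o:gaps}
Let $W$ be finite. If $\sigma_j$ and $\sigma'_j$ lie in the same gap of $W$ for every $j$, then $W$ does not separate the top faces $\sigma$ and $\sigma'$.
\end{observation}

\begin{proof}
By Lemma~\ref{l:holes}, $W$ has at most $1+|W|^d$ holes in any realization. So lying in the same hole is an equivalence relation with finitely many classes on the top faces whose entries lie in the given gaps. By Ramsey's theorem, these gaps have infinite subsets such that all those faces with entries in the subsets are equivalent. Some injection that fixes $W$ and preserves the order and the classes moves $\sigma\cup\sigma'$ into these subsets.
\end{proof}

Call $j\in[d]$ \emph{relevant} for a type if some finite set separates two top faces of that type that differ only in the $j$th entry.

\begin{observation}\label{o:relevant}
There is a type for which every $j\in[d]$ is relevant.
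\end{observation}

\begin{proof}
Suppose that $j$ is not relevant for a type. Let $\sigma,\sigma'$ be top faces of this type, disjoint from $W$, such that $\sigma_l$ and $\sigma'_l$ share a gap of $W$ for all $l\neq j$. Since the order is dense, we can move $\sigma_j$ into the gap of $\sigma'_j$ while keeping the tuple increasing. This does not change the hole, so by Observation~\ref{o:gaps} the set $W$ does not separate $\sigma$ and $\sigma'$. Hence the faces of this type occupy at most $(|W|+1)^{d-1}$ holes of $W$.

If this happens for all types, then the top faces disjoint from $W$ occupy at most $d^d(|W|+1)^{d-1}$ holes, for every $W$. On the other hand, take a realization with $m$ sets in each class, and let $K=K(1,d)$ be as in Lemma~\ref{l:inside}. We have $F\geq m^d$ and $e_{d-1}\leq(dm)^{d-1}$, so \eqref{e:hyp} holds with $k=K$ when $m$ is large. Lemma~\ref{l:inside} gives a set $W$ of size at most $dm$ for which at least $2^{-d-1}(m/K)^d$ holes are occupied. For large $m$ this is a contradiction.
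\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cross}]
Fix a top face $(q_1,\ldots,q_d)$ of a type given by Observation~\ref{o:relevant}. For each $j$, some finite set separates two faces of this type that differ only in the $j$th entry. Move this entry from one position to the other, gap by gap. By Observation~\ref{o:gaps}, the hole changes at a moment when the entry passes a single element of the separating set. By invariance, we may assume that this element is $q_j$ and that the other entries of the two faces are the points $q_l$, $l\neq j$. Denote the separating set by $S_j\cup\{q_j\}$, where $q_j\notin S_j$.

Let $S=S_1\cup\dots\cup S_d$. Choose pairwise disjoint open intervals $I_j\ni q_j$, each within one class, that avoid $S$. Every tuple in $I_1\times\dots\times I_d$ is a top face. By invariance and Observation~\ref{o:gaps}, if $v\in I_j$ lies strictly between the $j$th entries of two such faces, then $S_j\cup\{v\}$ separates them, and therefore so does $S\cup\{v\}$.

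Let $m$ be large. Choose $m$ points in each $I_j$, and let $V$ be the set of these $dm$ points. They cut $I_1\times\dots\times I_d$ into $(m+1)^d$ open boxes, and we pick one top face in each box. Any two of these faces are separated by $S\cup\{v\}$ for some $v\in V$. Realize $S$, $V$ and the chosen faces by a subfamily of a counterexample, and consider the points $x_\sigma$ of the chosen faces.

Since we are in a counterexample, no $d$ of the polytopes $P_v(S)$, $v\in V$, have a common point. The same holds for small open convex neighborhoods $A'_v\subseteq A_v$ of these polytopes. Put $U=\bigcup_{u\in S}A_u$. By the nerve theorem, the inclusion $U\cup A'_v\subseteq U\cup A_v$ is a homotopy equivalence. It therefore induces an isomorphism
\[
 H_d(S^d,U\cup A'_v)\to H_d(S^d,U\cup A_v),
\]
which is the restriction of locally constant functions on the complements. So two points in different components of $S^d\setminus(U\cup A_v)$ lie in different components of $S^d\setminus(U\cup A'_v)$ as well.

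It follows that our $(m+1)^d$ points lie in pairwise different holes of the family
\[
 \A'=\{A_u\colon u\in S\}\cup\{A'_v\colon v\in V\}.
\]
But every intersecting $d$-tuple of $\A'$ uses an element of $S$. By Lemma~\ref{l:holes}, the number of holes is at most $1+f_{d-1}(\A')\leq1+|S|(|S|+dm)^{d-1}$. As $S$ does not depend on $m$, this is a contradiction for large $m$.
\end{proof}

\section{Proof of Theorem \ref{t:bounds}}\label{s:bounds}

We first note a consequence of Proposition~\ref{p:spot}. The subfamily it provides has at least $k/C$ members, and a fraction of at least $C^{-d-1}$ of its $d$-tuples intersect. If the sets are convex, Theorem~\ref{t:dense} finds a grid of size proportional to $k$ in this subfamily. If they are semialgebraic of bounded complexity, Theorem~\ref{t:semi} does the same. So in both cases there is a constant $c_1$ such that
\begin{equation}\label{e:fail}
 \text{if a family as in Section~\ref{s:top} has no $t$-grid, then \eqref{e:hyp} fails for } k=c_1t.
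\end{equation}

\heading{Proof of (i).}
We may assume that the sets are open. Suppose that $F=f_{d-1}(\A)>ct f_{d-2}(\A)$. Then $F\geq(ct)^d/d!$ by Observation~\ref{o:prune}. The right-hand side of \eqref{e:hyp} for $k=c_1t$ equals $2(c_1t)^d+2c_1tf_{d-2}(\A)$, which is at most $F$ if $c$ is large. This contradicts \eqref{e:fail}.

\heading{Proof of (ii).}
We use standard facts on semialgebraic sets \cite{BPR}, and the implied constants depend on $d$ and $s$. We may assume that $t\leq n$ and that the sets are nonempty. For small $\varepsilon_i>0$ put
\[
 B_i=\{x\colon\dist(x,A_i)\leq\varepsilon_i\},\qquad\Sigma_i=\{x\colon\dist(x,A_i)=\varepsilon_i\}.
\]
By compactness, the sets $B_i$ have the same nerve as $\A$. Any $d+1$ of the distance functions map $\R^d$ onto a semialgebraic set of dimension at most $d$ in $\R^{d+1}$. So for generic $\varepsilon_i$, no $d+1$ of the sets $\Sigma_i$ have a common point.

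For small $\delta>0$, the open shells $\{x\colon|\dist(x,A_i)-\varepsilon_i|<\delta\}$ have the same nerve as the sets $\Sigma_i$. In particular, they have no $t$-grid. They are semialgebraic of bounded complexity, so their intersections have bounded Betti numbers, and $e_j=O(n^j)$. By \eqref{e:fail}, the number of $d$-tuples of the sets $\Sigma_i$ with a common point is
\[
 O\Bigl(\sum_{j=0}^{d-1}t^{d-j}n^j\Bigr)=O(tn^{d-1}).
\]

Let $\sigma$ be one of the remaining top faces of $N(\A)$. Let $x$ be the lexicographically smallest point of $B_\sigma$, and put $\rho=\{i\in\sigma\colon x\in\Sigma_i\}$. Near $x$ the sets $B_\sigma$ and $B_\rho$ agree. So $x$ is a local lexicographic minimum of $B_\rho$, and $1\leq|\rho|\leq d-1$. The local lexicographic minima of $B_\rho$ form a semialgebraic set of bounded complexity that contains no arc, so there are $O(1)$ of them. The point $x$ lies in fewer than $dt$ of the sets $B_i$, as there is no $t$-grid. Thus $\rho$ and $x$ determine $\sigma$ up to $(dt)^{d-|\rho|}$ choices. Summing over $\rho$ gives $O(tn^{d-1})$ again.

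\heading{Proof of (iii).}
We may assume that the sets are compact, that $t\leq n$, and that $f_{d-1}(\A)=\alpha\binom nd$ with $\alpha>0$. The lexicographic minimum of an intersection of $d+1$ compact convex sets is the lexicographic minimum of the intersection of $d$ of them \cite[Section~8.1]{Mat}. Every point lies in fewer than $dt$ sets, so $f_d(\A)\leq dt\,f_{d-1}(\A)$.

Take a random subfamily of $m$ sets, where $d<m\leq n$. In expectation it has $\alpha\binom md$ intersecting $d$-tuples and at most $dt\alpha m^{d+1}/n$ intersecting $(d+1)$-tuples. Delete one set from each of the latter. Every deletion destroys at most $m^{d-1}$ of the $d$-tuples, and part (i) applies to the remaining sets. With $c$ from (i), we get
\[
 \alpha\binom md\leq ct\,m^{d-1}+\frac{dt\,\alpha\,m^{2d}}{n}.
\]
Let $m=\lceil c_2t/\alpha\rceil$, where $c_2=c_2(d)>d$ is so large that the first term on the right is at most half of the left-hand side. If $m>n$, then $\alpha=O(t/n)$. Otherwise the inequality gives $n=O(tm^d)=O(t^{d+1}/\alpha^d)$. In both cases $\alpha=O(t^{1+1/d}n^{-1/d})$. \qed

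\section{Proof of Theorem \ref{t:construction}}\label{s:construction}

For (i), take $t-1$ hyperplanes orthogonal to the first coordinate axis, and $m$ hyperplanes orthogonal to each of the other axes. A $d$-tuple intersects exactly when it has one hyperplane of each direction. Each part of a grid consists of parallel hyperplanes, so there is no $t$-grid. Moreover, $f_d(\A)=0$, $f_{d-1}(\A)=(t-1)m^{d-1}$ and $f_{d-2}(\A)\leq dm^{d-1}$.

For (ii), we use the classical fact that every graph, viewed as a one-dimensional complex, is the nerve of a family of convex sets in $\R^3$ (see \cite{Tan}). Take such sets for $G$ and multiply them by $\R^{d-2}$. For each of the $d-2$ new coordinate axes, add $m$ hyperplanes orthogonal to it. This gives $(d-1)m$ convex sets in $\R^{d+1}$.

An intersecting $d$-tuple consists of an edge of $G$ and one hyperplane of each direction. Hence $f_d(\A)=0$ and $f_{d-1}(\A)=|E(G)|m^{d-2}$. In a grid, exchanging a set for another one from the same part must preserve this pattern. So $d-2$ of the parts consist of hyperplanes, and the other two span a complete bipartite subgraph of $G$. \qed

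\begin{thebibliography}{FGLNP}
\small
\setlength{\itemsep}{0pt}

\bibitem[AS]{AS} B.~Aronov and M.~Sharir. Castles in the air revisited. \emph{Discrete Comput. Geom.} 12 (1994).

\bibitem[BK]{BK} I.~B\'ar\'any and G.~Kalai. Helly-type problems. \emph{Bull. Amer. Math. Soc.} 59 (2022).

\bibitem[BPR]{BPR} S.~Basu, R.~Pollack and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem[BT]{BT} R.~Bott and L.~W.~Tu. \emph{Differential Forms in Algebraic Topology}. Springer, 1982.

\bibitem[Bre]{Bre} G.~E.~Bredon. \emph{Topology and Geometry}. Springer, 1993.

\bibitem[BH]{BH} B.~Bukh and A.~Hubard. Space crossing numbers. \emph{Combin. Probab. Comput.} 21 (2012).

\bibitem[CKS]{CKS} T.~M.~Chan, C.~Keller and S.~Smorodinsky. On Zarankiewicz's problem for intersection hypergraphs of geometric objects. \emph{Proc. Symposium on Computational Geometry}, 2025.

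\bibitem[CS]{CS} K.~L.~Clarkson and P.~W.~Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4 (1989).

\bibitem[Eck]{Eck} J.~Eckhoff. An upper-bound theorem for families of convex sets. \emph{Geom. Dedicata} 19 (1985).

\bibitem[Erd]{Erd} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.} 2 (1964).

\bibitem[ES]{ES} P.~Erd\H{o}s and M.~Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica} 3 (1983).

\bibitem[FGLNP]{FGLNP} J.~Fox, M.~Gromov, V.~Lafforgue, A.~Naor and J.~Pach. Overlap properties of geometric expanders. \emph{J. Reine Angew. Math.} 671 (2012).

\bibitem[FP08]{FP08} J.~Fox and J.~Pach. Separator theorems and Tur\'an-type results for planar intersection graphs. \emph{Adv. Math.} 219 (2008).

\bibitem[FP10]{FP10} J.~Fox and J.~Pach. A separator theorem for string graphs and its applications. \emph{Combin. Probab. Comput.} 19 (2010).

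\bibitem[FPT]{FPT} J.~Fox, J.~Pach and Cs.~D.~T\'oth. Tur\'an-type results for partial orders and intersection graphs of convex sets. \emph{Israel J. Math.} 178 (2010).

\bibitem[GHP]{GHP} X.~Goaoc, A.~F.~Holmsen and Z.~Pat\'akov\'a. Intersection patterns in spaces with a forbidden homological minor. arXiv:2103.09286.

\bibitem[GRS]{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer. \emph{Ramsey Theory}. Second edition, Wiley, 1990.

\bibitem[Kal]{Kal} G.~Kalai. Intersection patterns of convex sets. \emph{Israel J. Math.} 48 (1984).

\bibitem[KP]{KP} G.~Kalai and Z.~Pat\'akov\'a. Intersection patterns of planar sets. \emph{Discrete Comput. Geom.} 64 (2020). arXiv:1907.00885.

\bibitem[KL]{KL} M.~Katchalski and A.~Liu. A problem of geometry in $\R^n$. \emph{Proc. Amer. Math. Soc.} 75 (1979).

\bibitem[Mat]{Mat} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem[MP]{MP} N.~H.~Mustafa and J.~Pach. On the Zarankiewicz problem for intersection hypergraphs. \emph{J. Combin. Theory Ser. A} 141 (2016).

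\bibitem[PS]{PS} J.~Pach and M.~Sharir. On planar intersection graphs with forbidden subgraphs. \emph{J. Graph Theory} 59 (2008).

\bibitem[PP]{PP} P.~Pat\'ak and Z.~Pat\'akov\'a. Helly-type problems from a topological perspective. arXiv:2602.07552.

\bibitem[Tan]{Tan} M.~Tancer. Intersection patterns of convex sets via simplicial complexes, a survey. In \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013. arXiv:1102.0417.

\end{thebibliography}
\end{document}
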